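# Optical Gap in Higher Fullerenes: Effects of Cage Diameter and Pentagon Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

The HOMO-LUMO gap and the optical gap of leapfrog fullerenes are estimated rigorously in the tight binding model with hopping integral $t$, uniformly over all isomers. For a cage with $N$ atoms and diameter $D$, both gaps lie between $ct/(D^2+N\log N)^{1/2}$ and $Ct/D$. Both are of exact order $t/D$ unless the twelve pentagons gather into four tight triples. A tetrahedral family shows that the logarithm cannot be removed from the bound on the HOMO-LUMO gap.

---

The absorption edge of the fullerenes C$_N$ tends to move to lower energies as the cage grows. Harigaya$^{1)}$ calculated this shift for C$_{60}$, C$_{70}$ and C$_{76}$ with a long range Coulomb interaction, and related it to the reduction of symmetry. Further cages were treated by the same method.$^{2)}$ For large $N$, the natural closed shell family is that of the leapfrog fullerenes.$^{3)}$ Manolopoulos, Woodall and Fowler$^{4)}$ proved that their Hückel gap never vanishes, and Fowler and Rogers$^{5)}$ extended the theorem to other polyhedra. These theorems do not give the size of the gap. The size has been studied numerically for icosahedral cages,$^{6,7)}$ and by continuum Dirac models.$^{8)}$ Such models need boundary conditions at the pentagons, which depend on how the pentagons are grouped.$^{9)}$

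The aim of this paper is to determine the order of the gap for every leapfrog isomer, whatever its shape or symmetry. We obtain it up to a constant factor outside one type of pentagon arrangement, and up to a factor $\sqrt{\log N}$ in all cases. We know of no earlier estimate of this kind that is uniform over the isomers. We work in the free electron limit of the model of ref. 1.

The hamiltonian is
$$H_0=-t\sum_{i,j,s}A_{ij}\,c^\dagger_{i,s}c_{j,s},\tag{1}$$
where $A$ is the adjacency matrix. A leapfrog cage is built from the triangulation $T$ dual to a parent fullerene. Its atoms are the directed edges of $T$. Each is bonded to its reverse and to the two neighbouring directed edges with the same tail.

We make every triangle of $T$ equilateral with side one. This gives a sphere $M$, flat except at twelve cones $Z=\{z_1,\dots,z_{12}\}$ of angle $5\pi/3$, which are the centres of the pentagons. We write ${\rm dist}$, $d\mu$ and $D$ for its distance, area element and diameter. The area is proportional to $N$, and $D$ is comparable to the diameter of the molecular graph. For $0<\eta<1$, a triple of cones is called $\eta$-*tight* if its diameter is at most $\eta$ times its distance from the other nine.

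By ref. 4, $A$ has exactly $N/2$ positive and $N/2$ negative eigenvalues. Let $\lambda_+>0>\lambda_-$ be those nearest to zero, and let $\Pi_\pm$ be the positive and negative spectral projections. The HOMO-LUMO gap is $E_{\rm g}=t(\lambda_+-\lambda_-)$. The optical gap $E_{\rm opt}\ge E_{\rm g}$ is the least $t(\lambda-\lambda')$, with $\lambda>0>\lambda'$, for which the position operator connects the two eigenspaces. For the upper bound on $E_{\rm opt}$ only, we assume that the atomic positions satisfy
$$\kappa\, d(i,j)\le|{\bf r}_i-{\bf r}_j|\le d(i,j)/\kappa\tag{2}$$
for some $\kappa>0$, where $d(i,j)$ is the graph distance.

**Theorem.** *Put $\Lambda=(D^2+N\log N)^{1/2}$. The following hold for leapfrog fullerenes, with positive constants that are independent of the cage.*

*(a) $E_{\rm g}\ge ct/\Lambda$.*

*(b) $E_{\rm g}\ge c_\eta t/D$, unless $Z$ is a union of four $\eta$-tight triples.*

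*(c) $E_{\rm g}\le Ct/D$ and $E_{\rm opt}\le C_\kappa t/D$.*

*(d) There is an infinite family with $T_d$ symmetry in which $D$ is of order $\sqrt N$ and $E_{\rm g}$ is of order $t/\sqrt{N\log N}$.*

Below, $X\lesssim Y$ means $X\le CY$ with such a constant, and $X\asymp Y$ means that $X\lesssim Y\lesssim X$.

First, we relate $A$ to the Cauchy-Riemann operator $\bar\partial$ on $M$. Let $P$ reverse a directed edge $e$. Let $R$ move $e$ counterclockwise around the triangle on its left. Then
$$(A\psi)(e)=\psi(Pe)+\psi(PR^2e)+\psi(RPe).$$
A function has parity $p=\pm1$ if $Pv=pv$. This splitting into bonding and antibonding parts is the one behind the closed shell theorem.$^{4)}$ With the bilinear pairing $\langle u,v\rangle=\sum_eu(e)v(e)$, substitution gives, for $v$ of parity $p$,
$$\langle u,Av\rangle=p\sum_\triangle\Big(\sum_{e\in\triangle}u(e)\Big)\Big(\sum_{e\in\triangle}v(e)\Big)\qquad(Pu=pu),\tag{3}$$
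$$\langle u,Av\rangle=-p\sum_eu(e)\,[v(Re)-v(R^2e)]\qquad(Pu=-pu).\tag{4}$$
Here $e\in\triangle$ runs over the three counterclockwise edges of a triangle.

For real $\psi$, let $S(\psi)^2$ be the sum of the squares of the triangle means of its two parity parts. By eq. (3), the operator $G=(AP+PA)/2$ satisfies
$$\langle\psi,G\psi\rangle=\langle P\psi,A\psi\rangle=9S(\psi)^2.\tag{5}$$
In particular $0\le G\le3$.

A *field of weight* $\sigma$ is a complex function $\Phi$ in each flat chart of $M\setminus Z$, such that $\Phi\tau^\sigma$ is independent of the chart for unit tangent vectors $\tau$. Weight $2$ gives quadratic differentials, and weight $-1$ gives vector fields.

Take $\sigma\in\{2,-1\}$ and $p=(-1)^\sigma$, and let $v$ be the part of $\psi$ with parity $p$. On each triangle we write uniquely
$$v(e)=s_\triangle+{\rm Re}(\Phi_\triangle\tau_e^\sigma),\qquad e\in\triangle,$$
where $\tau_e$ is the direction of $e$ and $s_\triangle$ is the mean. This defines a piecewise constant field $\Phi$ of weight $\sigma$, with
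$$\|v\|^2=\sum_\triangle\big(3s_\triangle^2+\tfrac32|\Phi_\triangle|^2\big).$$

A *test field* is an $H^1$ field $\Theta$ of weight $1-\sigma$ that vanishes near $Z$. Its edge integrals $\theta(e)=\int_e\Theta\,\tau_e^{1-\sigma}|dw|$ have parity $-p$.

**Lemma 1.** *For every real $\psi$ and every test field,*
$$\Big|\langle\theta,A\psi\rangle+2\sqrt3\,p\int\Phi\,\bar\partial\Theta\,d\mu\Big|\lesssim S(\psi)\,\|\bar\partial\Theta\|.\tag{6}$$
*We also have $\|\theta\|\lesssim\|\Theta\|+\|\bar\partial\Theta\|$ and $\|\Theta\|\lesssim\|\theta\|+\|\bar\partial\Theta\|$. On the triangles that touch a cone,*
$$|\Phi_\triangle|\lesssim\|A\psi\|+S(\psi).\tag{7}$$

*Proof.* Since $\tau_{Re}^\sigma=e^{4\pi i/3}\tau_e^\sigma$ for both values of $\sigma$,
$$\Phi_\triangle\tau_e^\sigma=v(e)-s_\triangle+\frac{i}{\sqrt3}[v(Re)-v(R^2e)].$$
Apply Stokes' formula to $\Phi_\triangle\Theta\,dw$ on each triangle and sum. Parity gives $\langle v,\theta\rangle=0$, so eq. (4) yields the exact identity
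$$2i\int\Phi\,\bar\partial\Theta\,d\mu=-\sum_\triangle s_\triangle\sum_{e\in\triangle}\theta(e)-\frac{ip}{\sqrt3}\langle\theta,Av\rangle .$$

The sum $\sum_{e\in\triangle}\theta(e)$ vanishes for constant $\Theta$. By the trace and Poincaré inequalities, it is therefore $\lesssim\|\nabla\Theta\|_{L^2(\triangle)}$. Integration by parts on the flat surface gives $\|\nabla\Theta\|=2\|\bar\partial\Theta\|$. The remaining term $\langle\theta,A(\psi-v)\rangle$ is bounded in the same way, using eq. (3). This proves eq. (6). The same two inequalities on each triangle compare $\|\theta\|$ with $\|\Theta\|$.

From $AP\psi=2G\psi-PA\psi$ and eq. (5), we get $\|Av\|\lesssim\|A\psi\|+S(\psi)$. On the five edges leaving a cone, $Av=(p+A_5)v$, where $A_5$ is the adjacency matrix of a pentagon. Its eigenvalues are $2$ and $(-1\pm\sqrt5)/2$, so $p+A_5$ is invertible. This bounds $v$ on two edges of each triangle at the cone, and $s_\triangle$ controls the third edge. $\square$

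The identity in this proof is the same kind of integration by parts as in the mixed finite elements of Pechstein and Schöberl.$^{10)}$ Its error terms do not depend on the positions of the pentagons.

Next, we collect the geometry of $M$. It is conformal to the Riemann sphere. In a plane coordinate with no cone at infinity, its metric is $\rho|dz|$ with $\rho={\rm const}\cdot\prod_j|z-z_j|^{-1/6}$.$^{11)}$ Let $d_1(z)\le\dots\le d_{12}(z)$ be the ordered values of $|z-z_j|$. We use a local length, modelled on Ferrand's metric:$^{12)}$
$$\frac1{m(z)}=\max_{j,k}\frac{|z_j-z_k|}{\rho(z)|z-z_j||z-z_k|}.\tag{8}$$
It is unchanged by Möbius transformations.

Rescale a smallest disc containing seven cones to the unit disc, and project stereographically. Every disc with seven cones meets the unit disc, so by minimality it cannot be small on the sphere. Unless stated otherwise, $|z-w|$ now means chordal distance, and $\rho$ is the density relative to the round metric, whose area element is $d\nu$. Then
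$$d_7\asymp1,\qquad\rho=W\prod_jd_j^{-1/6}\gtrsim W,\qquad m\asymp\rho d_1\lesssim W,\tag{9}$$
for a constant $W$ that depends on the cage.

Each cone is the centre of an embedded conical disc of radius $1/2$. Its natural conformal parameter $\zeta$ satisfies ${\rm dist}=|\zeta|^{5/6}$. Send a cone at chordal distance $\asymp1$ to infinity, and apply Koebe's distortion theorem to $z(\zeta)$, which omits the other cones. We obtain an absolute $r_0\le1/4$ such that
$$|z-z_j|\le\tfrac12\min_{k\ne j}|z_j-z_k|,\qquad\rho|z-z_j|\asymp{\rm dist}(z,z_j)$$
whenever ${\rm dist}(z,z_j)\le r_0$.

The *collar* of $z_j$ is the set $r_0/2\le{\rm dist}(z,z_j)\le r_0$. There $m\asymp1$ and $|z-z_j|\asymp\delta_j$ for a number $\delta_j$. Let $M^\circ$ be the set of points at distance at least $r_0/2$ from $Z$.

**Lemma 2.** *We have $\int_Md\mu/m\lesssim D$. The integral $I=\int_{M^\circ}d\mu/m^2$ satisfies $NI\lesssim\Lambda^2$.*

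*Proof.* Put $\rho_j(s)=W\prod_k(s+|z_j-z_k|)^{-1/6}$. Everywhere $\rho(z)\ge\rho_j(|z-z_j|)$, and the two are comparable where $z_j$ is the nearest cone. Considering paths from $z_j$ to its antipode gives $\int_0^2\rho_j\,ds\le D$. Therefore
$$\int\frac{d\mu}m\asymp\int\frac{\rho\,d\nu}{d_1}\lesssim\sum_j\int_0^2\rho_j\,ds\lesssim D.$$
With eq. (9), this also gives $1\lesssim W^2\lesssim N\lesssim WD$.

Let $s_j=d_6(z_j)$. For $s\ge s_j$ we have $s\rho_j\gtrsim W$, so $\log(2/s_j)\lesssim D/W$. For $s\le s_j$ we have $s\rho_j\lesssim W(s/s_j)^{1/6}$. Since $\delta_j\rho_j(\delta_j)\asymp1$, it follows that $\log(s_j/\delta_j)\lesssim\log N$. Hence
$$I\lesssim1+\sum_j\log(2/\delta_j)\lesssim D/W+\log N .$$
Multiply by $N$ and use $N/W\lesssim D$. $\square$

Fix $\gamma\le1/10$. We call the cage *clustered* if $Z$ is a union of four triples $B_i$ with $b_i\le\gamma l_i$. Here $b_i$ is the chordal diameter of $B_i$, and $l_i$ is its chordal distance from the other cones.

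Let $g_i(z)$ be the geometric mean of the three distances from $z$ to $B_i$. Within $l_i/2$ of a cone of $B_i$,
$$\rho\asymp c_i\,g_i^{-1/2}\tag{10}$$
for a constant $c_i$. So in $M$ the diameter of $B_i$ is $\lesssim c_ib_i^{1/2}$, and its distance from the other cones is $\gtrsim c_il_i^{1/2}$. If $\gamma$ is small in terms of $\eta$, a clustered cage therefore has four $\eta$-tight triples. We make this choice for part (b), and take $\gamma=1/10$ for part (a).

Now we solve the equation $\bar\partial\Theta=f$. Put $\Lambda'=\Lambda$ for clustered cages and $\Lambda'=D$ for all others.

**Lemma 3.** *For at least one $\sigma\in\{2,-1\}$ the following holds. For every $f\in L^2(M^\circ)$ of weight $-\sigma$, extended by zero, there is a locally $H^1$ field $\Theta_0$ of weight $1-\sigma$ with $\bar\partial\Theta_0=f$ on $M\setminus Z$ and*
$$\|\Theta_0\|_{M^\circ}\lesssim\Lambda'\|f\|,\qquad\|\Theta_0\|_{\rm collars}\lesssim\sqrt{\Lambda'}\,\|f\|.\tag{11}$$

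*Proof.* Choose three roots $a_1,a_2,a_3\in Z$, possibly repeated. In a plane coordinate put $F(w)=\prod_i(w-a_i)$ and
$$K(z,w)=\frac{F(w)}{\pi F(z)(w-z)}.$$
This is a vector field in $w$ and a quadratic differential in $z$. It is regular at infinity in both variables and is Möbius covariant. Its modulus in flat charts is
$$|K(z,w)|\asymp\frac{\rho(w)|F(w)|}{\rho(z)^2|F(z)||z-w|},\tag{12}$$
and this formula also holds with chordal distances.

For $\sigma=2$, a solution is $\Theta_0(w)=\int Kf\,d\mu(z)$. In this case the roots may depend measurably on $z$, because $f$ can be split into finitely many pieces. For $\sigma=-1$, a solution is $\Theta_0(z)=-\int Kf\,d\mu(w)$. Both differ locally from the Cauchy transform of $f$ by a holomorphic function, so they are locally $H^1$.

Any kernel bounded by a constant times
$$K_0(z,w)=\frac1{{\rm dist}(z,w)}+\frac1{\sqrt{m(z)m(w)}}$$
satisfies eq. (11) with $D$ in place of $\Lambda'$. For the second term, this follows from the Hilbert-Schmidt norm and Lemma 2. For the first term, balls of radius $r$ in $M$ have area at most $\pi r^2$, because the curvature is nonnegative. Schur's test then gives norm $\lesssim D$. On the collars, Schur's test for ${\rm dist}\le1$ and the Hilbert-Schmidt norm for ${\rm dist}>1$ give norm $\lesssim\sqrt{\log(2+D)}$.

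*(i) Cages that are not clustered.* We take $\sigma=2$ and show that $|K|\lesssim K_0$. Fix $z$, and use a plane coordinate in which $z=\infty$. Call $B\subset Z$ a *group* if its diameter is at most $\gamma'$ times its distance from $Z\setminus B$, where $\gamma'$ is a small multiple of $\gamma$. Single cones and $Z$ itself count as groups.

Two groups are disjoint or nested. Otherwise, take $x$ in both, $y$ only in the first and $y'$ only in the second. Then $|x-y|\le\gamma'|x-y'|\le\gamma'^2|x-y|$, which is absurd.

The set $Z$ is not a union of four groups of size three. Indeed, for $x,x'$ in a group $B$ of size three and $y,y'\notin B$, the triangle inequality gives
$$\frac{|x-x'||y-y'|}{|x-y||x'-y'|}\le3\gamma'.$$
This cross ratio has the same value in chordal distances. There eq. (9) lets us choose $y'$ with $|y-y'|\gtrsim1$, so $|x-x'|\lesssim\gamma'|x-y|$. Four such groups would make the cage clustered.

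Go through the groups in order of increasing size. In each group $B$, add roots until it contains at least $\lfloor(|B|+1)/4\rfloor$ of them. We have $\lfloor(n+1)/4\rfloor\le n/3$ for $n\ge1$, with equality only at $n=3$. By induction, $B$ receives at most $|B|/3$ roots, with equality only if it is a union of groups of size three. Thus $Z$ receives exactly three roots.

Given $w$ and $n\in\{3,7,11\}$, let $k\ge n$ be the first index with $k=12$ or $d_{k+1}\ge(1+2/\gamma')d_k$. The $k$ cones nearest to $w$ form a group, and $d_k\lesssim d_n$. So at least $(n+1)/4$ roots lie within a constant times $d_n$ of $w$. Consequently
$$|F(w)|\lesssim d_3d_7d_{11}.$$

Write $\rho=c_z\prod_jd_j^{-1/6}$, and let $L$ be the diameter of $Z$ in this coordinate. Equations (8) and (12) give
$$|K|\asymp\frac{\rho|F|}{c_z^2},\qquad m(z)=\frac{c_z}L,\qquad m(w)\le\frac{2\rho d_1d_{12}}L.$$
If $|w-z_1|\ge2L$, then $|K|\lesssim|w-z_1|/c_z\lesssim1/{\rm dist}(z,w)$. Otherwise $d_{12}\le3L$, and
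$$|K|^2m(z)m(w)\lesssim\frac1L\cdot\frac{d_1}{(d_1d_2)^{1/2}}\cdot\frac{d_3^2}{(d_3\cdots d_6)^{1/2}}\cdot\frac{d_7^2}{(d_7\cdots d_{10})^{1/2}}\cdot\frac{d_{11}^2}{(d_{11}d_{12})^{1/2}}\le\frac{d_{12}}L\le3 .$$
This proves the lemma for these cages.

*(ii) Clustered cages: preparation.* We return to chordal distances. The *home triple* of a point is the one containing its nearest cone. The three distances to any other triple are comparable with each other. The value of $g_i$ for the home triple is comparable to $g=(d_1d_2d_3)^{1/3}$, and
$$\rho\asymp W(g\,d_4)^{-1/2}.$$

Put $\beta=1/(\rho g)\lesssim1/m$. On the collar of $z_j\in B_i$, let $\pi_j$ be the product of the distances from $z_j$ to the other two cones of $B_i$. Equation (10) and $\rho\delta_j\asymp1$ give $\delta_j\asymp(\pi_j/c_i^6)^{1/5}$. Also $\beta\asymp c_i^{-1}(\delta_j\pi_j)^{-1/6}$ there. So, up to constants, $\beta$ takes its largest collar value on both collars of the closest pair in $B_i$. Call this value $\sqrt{\varepsilon_i}$; then $\varepsilon_i\lesssim1$. Label the triples so that $\varepsilon=\varepsilon_4$ is the smallest.

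Let $r=|z-w|$. If $r<d_1(w)/2$, eq. (12) gives $|K|\asymp1/(\rho r)\lesssim1/{\rm dist}(z,w)$ for any roots. From now on we assume $r\ge d_1(w)/2$, which implies $d_1(z)\le3r$.

*(iii) Clustered cages with $\sigma=2$.* Let $\bar g_i(z)$ be the largest distance from $z$ to $B_i$. For $i\le3$, take as root $a_i$ the cone of $B_i$ farthest from $z$. With $q_0=\prod_{i=1}^4g_i/\bar g_i\le1$, eq. (12) gives
$$|K|\lesssim\frac{q_0(z)\,\bar g_4(z)}{q_0(w)\rho(w)\bar g_4(w)\,r}\le\frac{q_0(z)}{q_0(w)\rho(w)\,r}+\frac1{q_0(w)\rho(w)\bar g_4(w)}.\tag{13}$$

Consider the function
$$u=q_0\rho^{1/2}\asymp W^{1/2}(d_1d_2)^{1/4}d_3^{-3/4}d_4^{-1/4}.$$
Write $d_k=x_k\max(d_k,r)$ with $x_k=\min(1,d_k/r)$. The factors $\max(d_k,r)$ at $z$ and at $w$ are comparable. Since $x_k$ increases with $k$,
$$x_1^{1/2}\le(x_1x_2)^{1/4}x_3^{-3/4}x_4^{-1/4}\le x_1^{-1/2}.$$
Therefore $u(z)/u(w)\lesssim r/\sqrt{d_1(z)d_1(w)}$. This says that the first term of eq. (13) is $\lesssim[m(z)m(w)]^{-1/2}$.

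If the home triple of $w$ is not $B_4$, then $\bar g_4(w)\ge d_4(w)$. At $w$ we have
$$(q_0\rho d_4)^2\asymp W\rho\,(d_1d_2)^{1/2}(d_4/d_3)^{3/2}\gtrsim Wm(w)\gtrsim m(z)m(w),$$
so the second term obeys the same bound. If the home triple is $B_4$, the second term is $\asymp\beta(w)$.

Taking Hilbert-Schmidt norms for this last contribution, we find
$$\|\Theta_0\|_{M^\circ}\lesssim(D+\sqrt{NI})\|f\|,\qquad\|\Theta_0\|^2_{\rm collars}\lesssim(D+N\varepsilon)\|f\|^2.\tag{14}$$

*(iv) Clustered cages with $\sigma=-1$.* Now fix $a_i$ in the closest pair of $B_i$, for $i=1,\dots,4$, and use the first three as roots. Put $q(z)=\prod_{i=1}^4g_i(z)/|z-a_i|$. Equation (12) gives
$$|K|\lesssim\frac{q(z)}{q(w)\rho(w)}\Big(\frac1r+\frac1{|w-a_4|}\Big).\tag{15}$$

We have $q(w)\asymp g/|w-a_i|$ for the home triple $B_i$. One of the two cones of $B_i$ nearest to $w$ belongs to the closest pair, so $|w-a_i|\lesssim d_2$. Hence $q\gtrsim(d_1/d_2)^{1/3}$ everywhere, and $q\gtrsim1$ where the nearest cone is one of the $a_i$.

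Let $y=z$ or $y=a_4$. It follows that
$$\frac{d_1(w)}{q(w)|y-w|}\lesssim1$$
if $|y-w|\ge d_2(w)/4$, or if the cone nearest to $w$ is one of the $a_i$. For $y=a_4$, one of these two conditions always holds.

For $y=z$ there remains the case in which $r<d_2(w)/4$ and the nearest cone is not an $a_i$. The distances from $z$ and $w$ to all the other cones are then comparable, so
$$q(z)/q(w)\lesssim(r/d_1(w))^{1/3}\lesssim r/d_1(w).$$
In all cases, eq. (15) becomes
$$|K|\lesssim\frac{1+q(z)}{m(w)}.$$

Outside the discs $|z-a_i|\le3b_i$ we have $q\asymp1$. Inside such a disc, $q^2\rho^2\lesssim c_i^2b_i^{2/3}|z-a_i|^{-5/3}$. The integral of this with respect to $d\nu$ is $\lesssim c_i^2b_i$, which is at most a constant times the area of the disc in $M$. Thus $\int q^2d\mu\lesssim N$.

On the collars of the closest pair, $q\lesssim g/d_1\asymp\rho g\asymp\varepsilon_i^{-1/2}$. On the third collar, $q\lesssim1$. Taking Hilbert-Schmidt norms, and adding the part with $r<d_1(w)/2$, we obtain
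$$\|\Theta_0\|_{M^\circ}\lesssim(D+\sqrt{NI})\|f\|,\qquad\|\Theta_0\|^2_{\rm collars}\lesssim(D+I/\varepsilon)\|f\|^2.\tag{16}$$

Finally, $\min(N\varepsilon,I/\varepsilon)\le\sqrt{NI}\lesssim\Lambda$ by Lemma 2. So one of eqs. (14) and (16) gives eq. (11). $\square$

We can now prove the lower bounds (a) and (b). Take $\sigma$ from Lemma 3. Let $\psi$ be a real unit eigenvector with eigenvalue $\lambda=\lambda_+$ if $\sigma=2$, and $\lambda=\lambda_-$ if $\sigma=-1$. We may assume that $|\lambda|$ is small.

By eq. (5), $9S(\psi)^2=\lambda\langle P\psi,\psi\rangle$. Therefore $S(\psi)\lesssim|\lambda|^{1/2}$, and the part of $\psi$ with parity $p={\rm sgn}\,\lambda$ has squared norm at least $1/2$. By eq. (7), $|\Phi|\lesssim|\lambda|^{1/2}$ near the cones.

Let $f=\bar\Phi$ at distances greater than $r_0$ from $Z$, and $f=0$ elsewhere. The preceding facts give $\|f\|\asymp1$. Let $\chi$ be a fixed cutoff that rises from $0$ to $1$ across each collar. Then $\Theta=\chi\Theta_0$ is a test field, and $\bar\partial\Theta=f+\Theta_0\bar\partial\chi$. Lemma 1 and eq. (11) give
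$$\|f\|^2\lesssim|\lambda|\,\|\Theta\|+|\lambda|^{1/2}\big(\|f\|+\|\Theta_0\|_{\rm collars}\big)\lesssim|\lambda|\Lambda'+(|\lambda|\Lambda')^{1/2}.$$
Hence $|\lambda|\gtrsim1/\Lambda'$. Since $E_{\rm g}\ge t|\lambda|$, parts (a) and (b) follow.

Next, we turn to the upper bounds (c). We need a large flat region. The argument is a standard one with developing maps, and has been applied to fullerenes in ref. 13.

**Lemma 4.** *$M\setminus Z$ contains a flat square of side $\asymp D$, or a flat cylinder of length $\asymp D$ whose period is a translation of the triangular lattice of $T$.*

*Proof.* The distance from an endpoint of a diameter takes all values in $[0,D]$, and takes at most twelve values on $Z$. So some point is at distance at least $r=D/26$ from $Z$. Its exponential map $\varphi$ is a local isometry on the disc $|w|<r$.

Suppose that $\varphi(w)=\varphi(w')$ for two distinct points of the disc $|w|<r/10$. By continuation, $\varphi$ is invariant under an orientation preserving lattice symmetry taking $w$ to $w'$. A rotation would have an angle that is a multiple of $\pi/3$, so its centre would lie within $|w-w'|$ of $w$. There $\varphi$ would not be locally injective. The symmetry is therefore a translation.

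Two independent translations of this kind would make the image of a period parallelogram both open and closed in $M$, although it omits $Z$. So all of them are parallel.

If $\varphi$ is injective on $|w|<r/100$, we obtain the square. Otherwise the shortest translation has length less than $r/50$. A rectangle with this width and with length $r/10$ then maps onto an embedded cylinder. $\square$

Place each atom one third of the way along its directed edge. In the flat region the atoms form a honeycomb with bond length $1/3$. Let $x$ be the coordinate along a side of the square, or along the axis of the cylinder.

The zero energy Bloch states at a Dirac point are invariant under the translations of $T$, which form the $\sqrt3\times\sqrt3$ superlattice. They are thus single valued on the cylinder also. Choose the Bloch state $\psi_0$ with $|\psi_0|=1$ that diagonalizes the velocity in the $x$ direction, so that
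$$A(e^{ikx}\psi_0)=\tfrac k2\,e^{ikx}\psi_0+O(k^2).$$

Let $h$ be a tent function of height one and slope $\asymp1/D$, supported in the middle half of the region. On the cylinder it depends only on $x$. Normalize $\psi_\pm\propto he^{\pm ikx}\psi_0$, with $k=k_0/D$. If $k_0$ is a large constant and $D$ is then large enough,
$$\|(A\mp k/2)\psi_\pm\|\le C(D^{-1}+k^2)\le k/20.\tag{17}$$
So $A$ has eigenvalues within $k/20$ of both $k/2$ and $-k/2$, and $E_{\rm g}\lesssim t/D$. Equation (17) also gives $\|\Pi_\mp\psi_\pm\|\le1/10$.

For the optical gap we use a twist of the kind introduced by Lieb, Schultz and Mattis.$^{14)}$ Put $\Omega=E_{\rm opt}/t$, and let $X$ be a Cartesian coordinate. The nonzero matrix elements of $\Pi_-X\Pi_+$ are those of $[A,X]$ divided by energy differences of size at least $\Omega$.

As in ref. 15, take a smooth function equal to $1/y$ for $|y|\ge1$. It lies in $H^1(\mathbb R)$, so it can be written as $\int\omega(s)e^{isy}ds$ with $\omega\in L^1$. Then
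$$\Pi_-X\Pi_+=\frac1\Omega\int\omega(s)\,e^{isA/\Omega}\,\Pi_-[A,X]\Pi_+\,e^{-isA/\Omega}ds .$$
By eq. (2), $\|[A,X]\|\le3/\kappa$. Hence $\|[\Pi_-,X]\|\lesssim1/\Omega$, and $\|[\Pi_-,e^{i\xi\cdot{\bf r}}]\|\lesssim|\xi|/\Omega$ for $\xi\in\mathbb R^3$. For a smooth compactly supported function $U$ on $\mathbb R^3$, it follows that
$$\|[\Pi_-,U({\bf r})]\|\lesssim\Omega^{-1}\int|\xi||\hat U(\xi)|\,d\xi.\tag{18}$$

On the atoms in the support of $h$, eq. (2) shows that $x$ is a Lipschitz function of ${\bf r}$. Extend it to $\mathbb R^3$ with the same Lipschitz constant. Smooth it on a scale that is a small multiple of $1/k$, obtaining $\tilde x$ with $|\tilde x-x|\le1/(20k)$. Let $U$ be $e^{-2ik\tilde x}$ times a smooth cutoff, on the scale $D$, that equals one on the molecule.

The rescaled function $U(D\,\cdot)$ has uniformly bounded support and derivatives. So the integral in eq. (18) is $\lesssim1/D$. On the other hand, $|U|\le1$ and $\|U\psi_+-\psi_-\|\le1/10$, whence
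$$\|[\Pi_-,U]\psi_+\|\ge\|\Pi_-\psi_-\|-\tfrac1{10}-\|\Pi_-\psi_+\|\ge\tfrac7{10}.$$
Therefore $\Omega\lesssim1/D$.

For bounded $D$, it is enough to know that some transition is allowed, since its energy is at most $6t$. If none were, $\Pi_+$ would commute with the positions and so be diagonal. This is impossible on a connected graph. Part (c) is proved.

Next, we show that the logarithm is needed. For this purpose Lemma 1 is used in the opposite direction.

**Lemma 5.** *Let $\Theta$ be a test field with $\theta\ne0$ and $\bar\partial\Theta=f_1+f_2$, where $f_2$ is supported on the collars. Put $\lambda=\lambda_+$ if $\Theta$ has weight $2$, and $\lambda=\lambda_-$ if it has weight $-1$. Then*
$$|\lambda|\lesssim\frac{\|f_1\|}{\|\theta\|}+\frac{\|f_2\|^2}{\|\theta\|^2}.$$

*Proof.* Let $\psi$ be a real unit vector in the spectral subspace $E\le|A|<2E$, where $E\le3$. Equations (5), (6) and (7) give
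$$|\langle\theta,A\psi\rangle|\lesssim\|f_1\|+\sqrt E\,\|f_2\|.$$
So the projection of $\theta$ on this subspace has norm $\lesssim\|f_1\|/E+\|f_2\|/\sqrt E$. Summing over dyadic ranges gives the same bound for its projection on $|A|\ge E$.

The operators $Y_\pm=\pm\Pi_\pm P\Pi_\pm$ satisfy
$$|A|Y_\pm+Y_\pm|A|=2\Pi_\pm G\Pi_\pm\ge0 .$$
Thus $Y_\pm=2\int_0^\infty e^{-s|A|}\Pi_\pm G\Pi_\pm e^{-s|A|}ds\ge0$.

Suppose that $P\theta=\pm\theta$, and put $\phi=\Pi_\mp\theta$. Then
$$\|\phi\|^2\le\|\theta\|\,\|\tfrac12(1\pm P)\phi\|\le\|\theta\|\|\phi\|/\sqrt2 .$$
So at least half of $\|\theta\|^2$ lies in the range of $\Pi_\pm$, where $|A|\ge|\lambda_\pm|$. Take $E=|\lambda_\pm|$. $\square$

Suppose that every cone is the centre of an embedded conical disc of radius $\asymp\ell$, with $\ell$ large. Let $V=V_0(\zeta)\partial_\zeta$ be a nonzero holomorphic vector field on the sphere. Near a cone, $|V|\asymp|V_0|\,{\rm dist}^{-1/5}$. The mean value inequality and the maximum principle then give $|V_0|^2\lesssim\ell^{-8/5}\|V\|^2$ within distance one of the cone. Lemma 5, applied to $\Theta=\chi V$ with $f_1=0$, yields
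$$|\lambda_-|\lesssim\ell^{-8/5}.\tag{19}$$
The holomorphic vector fields form a space of six real dimensions. They correspond to the six low lying empty levels known from refs. 8 and 16.

Take a triangulated regular tetrahedron of side $n$, and cut a tetrahedron of side $\ell=\lfloor n^{2/3}\rfloor$ from each corner. Triangulate the four new faces. The twelve new corners have degree five, and all other vertices have degree six. The resulting leapfrog cage has $T_d$ symmetry, $N=12n^2-24\ell^2$ and $D\asymp n$. Equation (19) gives $|\lambda_-|\lesssim n^{-16/15}$.

The original tetrahedron has cone angles $\pi$, so $dw^2$ is a parallel field of weight $2$ away from its corners. Multiply it by a function that rises logarithmically from $0$ at distance $2\ell$ from a corner to $1$ at distance $n/3$. This gives a test field on $M$ with
$$\|\Theta\|^2\asymp n^2,\qquad\|\bar\partial\Theta\|^2\lesssim1/\log n .$$
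Lemma 5 with $f_2=0$ yields $\lambda_+\lesssim1/(n\sqrt{\log n})$. Hence $E_{\rm g}\lesssim t/\sqrt{N\log N}$. Part (a) gives the reverse inequality. This proves (d) and completes the proof of the theorem.

We now compare the theorem with earlier calculations. For $\eta<1$, two tight triples are equal or disjoint, so a partition into four of them is unique. A rotation of order five would have to fix each triple, and then each cone, which is impossible. Thus every leapfrog cage with a fivefold axis has
$$E_{\rm g}\asymp t/D,$$
and the same holds for $E_{\rm opt}$ under eq. (2).

This gives $t/\sqrt N$ for icosahedral cages and $t/N$ for the tubular cages C$_{60+30k}$. Since $\sqrt N\lesssim D\lesssim N$, these are the largest and smallest orders possible in the leapfrog family.

For C$_{60n^2}$ with $n\le7$, Lin and Nori$^{6)}$ fitted $\lambda_+\propto n^{-0.73}$ and $|\lambda_-|\propto n^{-1.38}$. The theorem and eq. (19) give $\lambda_+\asymp n^{-1}$ and $|\lambda_-|\lesssim n^{-8/5}$, so the fitted exponents cannot persist. Their table gives $nE_{\rm g}/t=1.128$, $1.139$ and $1.147$ for $n=5,6,7$, which is consistent with our result.

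The theorem also limits the role of symmetry proposed in ref. 1. Among leapfrog cages of comparable diameter, a change of point group can alter either gap by at most a factor of order $\sqrt{\log N}$. An unbounded factor requires four tight triples of pentagons. Elongation, by contrast, can lower the gaps by a factor of order $\sqrt N$ while a fivefold axis is kept.

Some limitations should be noted. The Coulomb interaction and bond disorder of ref. 1 are not included. Cages outside the leapfrog family, among them C$_{70}$ and C$_{76}$, are not covered. The constants have not been evaluated, so the theorem gives size laws rather than excitation energies of particular molecules. In part (d), we have not decided whether the lowest transition is dipole allowed.

In conclusion, the closed shell theorem for leapfrog fullerenes has been made quantitative for all isomers. The HOMO-LUMO gap and the optical gap are of order $t/D$ unless the pentagons form four tight triples. In that case they are still at least of order $t/(D^2+N\log N)^{1/2}$, and truncated tetrahedral cages attain this order for the HOMO-LUMO gap.

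## References

1) K. Harigaya: arXiv:cond-mat/9404048 (1994).
2) K. Harigaya and S. Abe: arXiv:cond-mat/9601010 (1996).
3) P. W. Fowler and J. I. Steer: J. Chem. Soc., Chem. Commun. (1987) 1403.
4) D. E. Manolopoulos, D. R. Woodall, and P. W. Fowler: J. Chem. Soc., Faraday Trans. **88** (1992) 2427.
5) P. W. Fowler and K. M. Rogers: J. Chem. Soc., Faraday Trans. **94** (1998) 2509.
6) Y.-L. Lin and F. Nori: Phys. Rev. B **49** (1994) 5020; arXiv:cond-mat/9312040.
7) D. A. Drabold: arXiv:2611.11310 (2026).
8) J. González, F. Guinea, and M. A. H. Vozmediano: Phys. Rev. Lett. **69** (1992) 172; Nucl. Phys. B **406** (1993) 771.
9) A. Roy and M. Stone: J. Phys. A **43** (2010) 015203; arXiv:0909.1569.
10) A. Pechstein and J. Schöberl: Math. Models Methods Appl. Sci. **21** (2011) 1761.
11) M. Troyanov: Enseign. Math. **32** (1986) 79.
12) J. Ferrand: Lecture Notes in Math. **1351** (Springer, 1988) 110.
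13) *Cyclic Noncommutative Two-Valued Groups and Non-Backtracking Walks on Graphene and Fullerenes*, arXiv:2612.47007, §6.8.
14) E. Lieb, T. Schultz, and D. Mattis: Ann. Phys. **16** (1961) 407.
15) R. Bhatia, C. Davis, and A. McIntosh: Linear Algebra Appl. **52/53** (1983) 45.
16) P. W. Fowler and A. Ceulemans: J. Phys. Chem. **99** (1995) 508.
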